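\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem*{notation*}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cusp}{\mathfrak c}
\newcommand{\SL}{\mathrm{SL}_2(\C)}
\newcommand{\sll}{\mathfrak{sl}_2(\C)}
\newcommand{\TT}{\mathbb T^{K}_{\lambda}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Reidemeister torsion for twist knots from a single trace]{Non--abelian Reidemeister torsion for twist knots from a single trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

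\begin{abstract}
We give a short proof of the formula of Dubois, Huynh and Yamaguchi for the non--abelian Reidemeister torsion of twist knots. The adjoint twisted Alexander invariant of a twist knot is a cubic polynomial, so its first order expansions at zero and at infinity determine it. Both expansions are given by the same trace. We also recover the torsion at the holonomy representation as a rational function of the cusp shape.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Twist knots are two--bridge knots of genus one. All but two of them are hyperbolic and non--fibered, which makes them a natural test for invariants that are hard to compute.

One such invariant is the Reidemeister torsion of a knot exterior twisted by the adjoint of an $\SL$-representation. It was studied by Porti~\cite{Porti} and given a sign by Dubois~\cite{Dub05, Dub06}. Yamaguchi~\cite{Yam} showed that it is, up to sign, the derivative at $t=1$ of Wada's twisted Alexander invariant~\cite{Wada}. For a two--bridge knot, this reduces the computation to a $3\times3$ determinant depending on $t$.

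Dubois, Huynh and Yamaguchi~\cite{DHY} carried out this computation for all twist knots. They split the determinant into symmetric functions, differentiate each of them twice, and evaluate the resulting terms through an explicit change of basis. The holonomy representation needs a second computation, with fourth derivatives. Tran~\cite{Tran14} found a much shorter formula. His proof computes the nine entries of a geometric sum of adjoint matrices and then expands the whole determinant; its extension to genus one two--bridge knots~\cite{Tran16} uses computer algebra. Yoon~\cite{Yoon} treats all two--bridge knots without Fox calculus, by constructing explicit cocycles. His formula gives the torsion relative to the meridian, up to sign, away from a finite set of characters which includes the parabolic ones.

Here we prove the main theorem of~\cite{DHY} without expanding the determinant. We first show that the twisted Alexander invariant is a cubic polynomial, up to a power of $t$. Its four coefficients are then the first two terms of its expansions at $t=0$ and $t=\infty$. These involve one trace, which is determined by the fact that conjugate elements have equal traces. The argument takes about a page and is the same for both directions of twisting. It covers every representation at which the torsion is defined, including the holonomy.

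The formula we obtain is equivalent to those of~\cite{DHY} and~\cite{Tran14}; our contribution is the proof. The Fox derivative and the diagonalization of the geometric sum come from~\cite{DHY}, and we reprove both. The cubic shape is visible in Tran's answer. Polynomiality of twisted Alexander invariants is a known phenomenon~\cite{Wada, KM, DY}, and we prove the case we need. Reading off their highest and lowest coefficients is also standard, see e.g.~\cite{MT}. Our observation is that one more coefficient at each end gives the whole torsion.

\section*{Organization}
Sections~\ref{S:knots} and~\ref{S:review} fix notation and state the two published facts on which the proof rests. They are also the starting point of~\cite{DHY} and~\cite{Tran14}. Section~\ref{S:main} contains the formula, its proof and some examples. In Subsection~\ref{S:original} we convert the formula into the form printed in~\cite{DHY}, and in Subsection~\ref{S:holonomy} we evaluate it at the holonomy.

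%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Twist knots and their non--abelian representations}\label{S:knots}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Up to mirror image, the non--trivial twist knots are the knots $K=J(2,2m)$ of~\cite{HS}. Throughout, $m$ is a non--zero integer of either sign. In the free group on $x,y$, put
\[
w=yx^{-1}y^{-1}x,\qquad r=w^mxw^{-m}y^{-1}.
\]
For $(s,u)\in\C^*\times\C$ and a choice of $\sqrt s$, define a representation $\rho$ of this free group by
\[
\rho(x)=\begin{pmatrix}\sqrt s&1/\sqrt s\\0&1/\sqrt s\end{pmatrix},\qquad
\rho(y)=\begin{pmatrix}\sqrt s&0\\-\sqrt s\,u&1/\sqrt s\end{pmatrix}.
\]
With $c=u+1-s^{-1}$, we have
\begin{equation}\label{E:w}
\rho(w)=\begin{pmatrix}1-su&-c\\ suc&(u+1)^2-u/s\end{pmatrix}.
\end{equation}

\begin{notation*}
We identify scalars with scalar matrices, and set
\[
\sigma=s+s^{-1},\qquad v=u+2-\sigma,\qquad z=\tr\rho(w)=2+uv.
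\]
Let $\xi_+=\xi$ and $\xi_-=\xi^{-1}$ be the eigenvalues of $\rho(w)$. For $n\in\Z$, put
\[
t_n=\frac{\xi^n-\xi^{-n}}{\xi-\xi^{-1}},\qquad \ell_n=\xi^n+\xi^{-n}.
\]
These are polynomials in $z$. At $z=\pm2$ they take the values $t_n=(\pm1)^{n-1}n$ and $\ell_n=2(\pm1)^n$. When $z\ne-2$, we write
\[
h=\frac{\sigma+2}{z+2}.
\]
\end{notation*}

\begin{fact}[\cite{Riley, HS}]\label{F:Riley}
The group of $K$ is $\Pi(K)=\langle x,y\mid r\rangle$. A meridian is $\mu=x$ and a preferred longitude is $\lambda=(\overleftarrow{w})^mw^m$, where $\overleftarrow w$ is $w$ read backwards. The representation $\rho$ defines a non--abelian representation of $\Pi(K)$ if and only if
\[
\phi(s,u):=(1-v)t_m-t_{m-1}=0.
\]
Every non--abelian $\SL$-representation of $\Pi(K)$ is conjugate to one of these.
\end{fact}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Review on the non--abelian Reidemeister torsion}\label{S:review}
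%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $E_K$ be the exterior of $K$, and let $H^\rho_*$ denote homology with coefficients in $\sll$ twisted by $\Ad\circ\rho$. An irreducible representation $\rho$ of $\Pi(K)$ is \emph{$\lambda$-regular} if $H_1^\rho(\lambda)\to H_1^\rho(E_K)$ is onto, and if $\rho(\lambda)\neq\pm1$ when all peripheral traces are $\pm2$. In that case $\lambda$ and $\partial E_K$, tensored with a vector of $\sll$ fixed by the peripheral subgroup, form a basis of $H_*^\rho(E_K)$. The \emph{non--abelian Reidemeister torsion} $\TT(\rho)$ is the sign--refined torsion of $E_K$ in this basis, for the homology orientation $([pt],[\mu])$. Our conventions are those of~\cite{Yam, DHY}.

Let $X,Y,W\in\mathrm{SL}_3(\C)$ be the adjoint actions of $\rho(x),\rho(y),\rho(w)$. Their entries are polynomials in $s^{\pm1}$ and $u$. Both $X$ and $Y$ have eigenvalues $s,1,s^{-1}$. Let $\Phi$ be the ring homomorphism on the group ring of the free group given by $\Phi(x)=tX$ and $\Phi(y)=tY$, so that $\Phi(w)=W$.

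The next statement holds for any knot and any Wirtinger presentation; we write it for ours. It combines~\cite[Theorem 3.1.2]{Yam} with the identification of Wada's invariant as a torsion~\cite{Kitano, KL}.

\begin{fact}\label{F:Yam}
If $\rho$ is $\lambda$-regular, then
\[
\TT(\rho)=-\tau_0\lim_{t\to1}\frac{\Delta(t)}{t-1},
\qquad\text{where}\quad
\Delta(t)=\frac{\det\Phi(\partial r/\partial x)}{\det\Phi(y-1)}.
\]
\end{fact}

As in~\cite{DHY}, $\tau_0=\pm1$ is the sign of the torsion of the real chain complex of the presentation, for the above homology orientation. It does not depend on $\rho$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The torsion of twist knots}\label{S:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Statement of the result}

\begin{theorem}\label{T:main}
Let $K=J(2,2m)$ with $m\neq0$. For every $\lambda$-regular representation $\rho$, with parameters $(s,u)$,
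\begin{equation}\label{E:main}
\TT(\rho)=-\tau_0\left[(\sigma+2)\,t_m\,\frac{m\ell_m+2t_m}{z+2}-\bigl(1+m(\sigma-2)\bigr)\,t_m^2\right].
\end{equation}
\end{theorem}

The numerator $m\ell_m+2t_m$ vanishes at $z=-2$. Hence the fraction is a polynomial in $z$, and the formula makes sense for all $(s,u)$.

\subsection{Proof of Theorem~\ref{T:main}}\label{S:proof}
Let $f$ be the Laurent polynomial $f(w)=(1-w^{-m})/(1-w^{-1})$. Since $\partial w/\partial x=wx^{-1}(1-y)$, we have, for either sign of $m$,
\[
\frac{\partial r}{\partial x}
=w^m\Bigl(1+(1-x)w^{-m}\frac{\partial w^m}{\partial x}\Bigr)
=w^m\bigl(1+(1-x)f(w)x^{-1}(1-y)\bigr).
\]
Put $S=f(W)$ and $Q=SX^{-1}$. Then $\Delta(t)=-t^{-3}P(t)$, where
\begin{equation}\label{E:P}
P(t)=\frac{\det\bigl(t+(1-tX)\,Q\,(1-tY)\bigr)}{\det(1-tY)}.
\end{equation}

\begin{claim}\label{C:cubic}
If $\rho$ is an irreducible representation of $\Pi(K)$, then $P$ is a polynomial of degree at most $3$.
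\end{claim}

\begin{proof}
The numerator in Eq.~\eqref{E:P} has degree at most $6$ and the denominator has degree $3$, so it suffices to prove divisibility.

Suppose first that $s\ne\pm1$. The denominator then has the simple roots $1,s,s^{-1}$. Let $\theta$ be one of them, and choose $\eta\ne0$ in $\sll$ with $\theta Y\eta=\eta$. We check that $\theta X\eta\neq\eta$. If equality held and $\theta=1$, then $\eta$ would commute with the image of $\rho$. If it held and $\theta=s^{\pm1}$, then $\theta^2\det\eta=\det\eta$ would force $\det\eta=0$, and $\ker\eta$ would be an invariant line. Both contradict irreducibility.

Since $\Phi(r)=1$, the fundamental formula of Fox calculus gives
\[
\Phi\Bigl(\frac{\partial r}{\partial x}\Bigr)(tX-1)+\Phi\Bigl(\frac{\partial r}{\partial y}\Bigr)(tY-1)=0.
\]
So at $t=\theta$ the matrix $\Phi(\partial r/\partial x)$ kills the non--zero vector $(\theta X-1)\eta$. Thus the numerator vanishes at all three roots.

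The case $s=\pm1$ follows by continuity. The curve $\phi=0$ has no isolated points. It meets the lines $s=\pm1$ in a finite set, because each line has a point with $v=0$, where $\phi=1$. As irreducibility is an open condition, $\rho$ is a limit of irreducible representations of $\Pi(K)$ with $s\neq\pm1$. The denominator has leading coefficient $-1$, so the remainder of the division is continuous in $(s,u)$, and it vanishes at $\rho$.
\end{proof}

We now compute the one trace we need. Let $\adj$ denote the adjugate matrix.

\begin{claim}\label{C:trace}
The matrices $Q$ and $XQY$ both have determinant $d=mt_m^2$, and their adjugates both have trace
\[
e=(\sigma+2)\,t_m\,\frac{m\ell_m+2t_m}{z+2}-t_m^2 .
\]
\end{claim}

\begin{proof}
We prove this for all $(s,u)\in\C^*\times\C$. The assertions are polynomial identities, so we may assume $z\ne\pm2$ and conjugate $\rho$ so that $\rho(w)=\diag(\xi,\xi^{-1})$. In the usual basis $E,H,F$ of $\sll$ we then have $W=\diag(\xi^2,1,\xi^{-2})$, and
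\[
S=\diag(\xi^{1-m}t_m,\ m,\ \xi^{m-1}t_m),\qquad
\adj S=\diag(m\xi^{m-1}t_m,\ t_m^2,\ m\xi^{1-m}t_m).
\]
This gives the determinants.

We have $Q=SX^{-1}$, and $XQY$ is conjugate to $SX^{-1}YX$. So the two traces are $\tr(\Ad_{\rho(g)}\adj S)$ for $g=x$ and $g=x^{-1}y^{-1}x$. In these two cases $gw^{-1}$ equals $yxy^{-1}$ and $y^{-1}$ respectively. Hence, in both cases,
\[
\tr\rho(g)=\tr\rho(gw^{-1})=\sqrt s+1/\sqrt s .
\]
Let $p,q$ be the diagonal entries of $\rho(g)$. The first equality reads $p+q=\xi^{-1}p+\xi q$, so $p=\xi q$. Then $\sigma+2=(p+q)^2=(z+2)pq$, so $pq=h$. The diagonal of $\Ad_{\rho(g)}$ is therefore
\[
(p^2,\ 2pq-1,\ q^2)=(h\xi,\ 2h-1,\ h\xi^{-1}),
\]
and $\tr(\Ad_{\rho(g)}\adj S)=mh\,t_m\ell_m+(2h-1)t_m^2=e$.
\end{proof}

\noindent\emph{The expansions at zero and at infinity.}
Near $t=0$ we factor $1-tX$ and $1-tY$ out of the numerator of Eq.~\eqref{E:P}:
\begin{align*}
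P(t)&=\det(1-tX)\,\det\bigl(Q+t+O(t^2)\bigr)\\
&=\det Q+(\tr\adj Q-\tr X\,\det Q)\,t+O(t^2).
\end{align*}
The function $-t^3P(1/t)$ is given by Eq.~\eqref{E:P} with $(X,Q,Y)$ replaced by $(X^{-1},XQY,Y^{-1})$. Now use Claim~\ref{C:trace} and $\tr X^{\pm1}=\sigma+1$. We find that $P(t)$ and $-t^3P(1/t)$ both begin with $d+(e-(\sigma+1)d)\,t$. By Claim~\ref{C:cubic}, this accounts for all the coefficients:
\[
P(t)=d\,(1-t^3)+\bigl(e-(\sigma+1)d\bigr)(t-t^2).
\]
Fact~\ref{F:Yam} gives $\TT(\rho)=\tau_0P'(1)=-\tau_0\bigl(e-(\sigma-2)d\bigr)$, which is Eq.~\eqref{E:main}.
\qed

\subsection{Examples}
For $|m|\leqslant2$, Eq.~\eqref{E:main} gives the following values.
\[
\begin{array}{c|c|c}
m&K&-\tau_0\,\TT(\rho)\\ \hline
1&3_1&3\\
-1&4_1&2\sigma-1\\
2&5_2&7z^2-2(\sigma+2)z\\
-2&6_1&(4\sigma-1)z^2-2(\sigma+2)z
\end{array}
\]

\subsection{The original form of the formula}\label{S:original}
The torsion has now been computed. It remains to check that the longer expression printed in~\cite{DHY} reduces to Eq.~\eqref{E:main}.

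The Cayley--Hamilton identity gives $\rho(w)^m=t_m\rho(w)-t_{m-1}$. Hence
\[
\ell_m=zt_m-2t_{m-1},\qquad \ell_{m-1}=2t_m-zt_{m-1},\qquad t_m^2-zt_mt_{m-1}+t_{m-1}^2=1.
\]
Substituting Riley's equation $t_{m-1}=(1-v)t_m$, we get
\begin{equation}\label{E:Riley}
\ell_m=v(u+2)t_m,\qquad t_m\ell_{m-1}-1=v(2-v)t_m^2,\qquad v(z-\sigma)t_m^2=1.
\end{equation}
Since $2-\sigma=v-u$, Theorem~\ref{T:main} becomes, for $z\neq-2$,
\begin{equation}\label{E:short}
\TT(\rho)=-\tau_0\,t_m^2\,\bigl[\,2h-1+mhv(u+2)+m(v-u)\bigr].
\end{equation}

\begin{remark}
With $t_m^2=1/(v(z-\sigma))$, Eq.~\eqref{E:short} is Tran's formula~\cite[Corollary 2.6]{Tran14}. His variables are $x^2=\sigma+2$ and $y=u+2$, and he omits $\tau_0$.
\end{remark}

\begin{notation*}
Put $D=(\xi_+-\xi_-)^2$ and
\begin{align*}
\alpha_1&=(\xi_--1)(\xi_++s)+(s-1)^2u-su^2,\\
\alpha_2&=(1-su-\xi_+)\bigl(1+(\xi_+-s)/c\bigr),\\
A_i&=c(1-\xi_+)+\alpha_i/s\qquad(i=1,2).
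\end{align*}
Exchanging $\xi_+$ and $\xi_-$ in $\alpha_i$ and $A_i$ defines $\beta_i$ and $B_i$. With these abbreviations, the coefficients of~\cite{DHY} are
\begin{align*}
C_1(m)={}&\frac{(3m+1)\alpha_1^2+m(\xi_+^2+1)\beta_1^2}{sD}-m(\sigma+1)
-\frac{mA_1^2}{D}\Bigl(\sigma+1-\frac{\alpha_1^2+\beta_1^2}{sD}\Bigr)\\
&-\frac{m\alpha_1^2}{sD}\Bigl(u^2+4u+3-\frac{A_1^2+B_1^2}{D}\Bigr)
-\frac{2m\,\alpha_1A_1(\beta_2A_2+\alpha_2B_2)}{sD^2},\\[1ex]
C_3(m)={}&m\Bigl(\sigma+1-\frac{\alpha_1^2+\beta_1^2}{sD}\Bigr)
+t_m^2\Bigl(4(\sigma+1)-\frac{5(\alpha_1^2+\beta_1^2)}{sD}+m(\sigma-2)^2\Bigr)\\
&-t_m^2\,\frac{(\beta_1A_1)^2+(\alpha_1B_1)^2-(\beta_2A_2)^2-(\alpha_2B_2)^2}{sD^2},
\end{align*}
and $C_2(m)$, which is $C_1(m)$ with $\xi_+$ and $\xi_-$ exchanged.
\end{notation*}

\begin{corollary}[Main theorem of~\cite{DHY}]\label{C:DHY}
Let $K=J(2,2m)$ with $m\ne0$, and let $\rho$ be $\lambda$-regular. Whenever the right--hand side is defined, that is, when $(\sigma-2)cD\neq0$, we have
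\begin{equation}\label{E:DHY}
\TT(\rho)=\frac{\tau_0}{\sigma-2}\bigl[C_1(m)\xi_+^{m-1}t_m+C_2(m)\xi_-^{m-1}t_m+C_3(m)\bigr].
\end{equation}
\end{corollary}

As $t_{-m}=-t_m$, this contains both cases of the statement in~\cite{DHY}.

\begin{proof}
\emph{The auxiliary quantities.} We use throughout
\[
D=uv(z+2),\qquad (1-\xi)(1-\xi^{-1})=-uv,\qquad (1-\xi)^2=uv\xi .
\]
Each identity below has a companion with $\xi_+$ and $\xi_-$ exchanged. From $(s-1)^2u-su^2=s(1-\xi)(1-\xi^{-1})$ we get
\begin{equation}\label{E:one}
\alpha_1=(s+1)(1-\xi),\qquad A_1=(u+2)(1-\xi).
\end{equation}
Let $a=1-su-\xi$ and $b=1-su-\xi^{-1}$. Evaluating the characteristic polynomial of the matrix~\eqref{E:w} at $1-su$ gives $ab=suc^2$. Also $b(1-\xi)=su(\xi-1-v/s)$, so $c(1-\xi)=(a/c)(\xi-1-v/s)$. Since $c-s=v-1$, we have $\alpha_2=(a/c)(\xi-1+v)$ and $\beta_2=(b/c)(\xi^{-1}-1+v)$. Hence $A_2=(a/c)(1+s^{-1})(\xi-1)$, and
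\begin{equation}\label{E:two}
\beta_2A_2=(s+1)\,uv\,(\xi-1-u).
\end{equation}

\emph{The coefficients.} Put $k=(u+2)^2/(z+2)=1+uh$. Eqs.~\eqref{E:one} and~\eqref{E:two} give
\[
\frac{\alpha_1^2}{sD}=h\xi,\qquad \frac{A_1^2}{D}=k\xi,\qquad
\frac{\alpha_1A_1(\beta_2A_2+\alpha_2B_2)}{sD^2}=h\xi\,(u+2-2k).
\]
They also show that the last fraction in $C_3(m)$ equals
\[
\frac{h}{z+2}\bigl[2(u+2)^2-(\xi-1-u)^2-(\xi^{-1}-1-u)^2\bigr]=h\,(2u+4-z).
\]
Using $\sigma+1-hz=2h-1$ and $u^2+4u+3-kz=2k-1$, we obtain
\begin{align*}
C_1(m)&=(3m+1)h\xi-m(2h-1)-m\xi\bigl[k(2h-1)+h(2k-1)+2h(u+2-2k)\bigr]\\
&=\bigl(h+m(1-uh)\bigr)\xi-m(2h-1),\\
C_3(m)&=m(2h-1)+t_m^2\bigl[(4-2u)h-4+m(v-u)^2\bigr].
\end{align*}

\emph{The sum.} By Eq.~\eqref{E:Riley}, the bracket in Eq.~\eqref{E:DHY} is $t_m^2$ times
\[
\bigl[hv(u+2)+(4-2u)h-4\bigr]+mv\bigl[(1-uh)(u+2)-(2h-1)(2-v)\bigr]+m(v-u)^2 .
\]
The definition of $h$ reads $huv=4+u-v-4h$. So these two brackets equal $(v-u)(2h-1)$ and $(v-u)h(u+2)$ respectively. Dividing by $\sigma-2=u-v$, we find that the right--hand side of Eq.~\eqref{E:DHY} is that of Eq.~\eqref{E:short}.
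\end{proof}

\subsection{The torsion at the holonomy representation}\label{S:holonomy}
Suppose that $K$ is hyperbolic, that is, $m\ne1$. A lift $\rho_0$ of the holonomy representation is $\lambda$-regular~\cite{Porti}. It has $s=1$, so $\sigma=2$, $v=u$ and $\rho_0(\mu)=\pm\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The \emph{cusp shape} $\cusp$ is defined by $\rho_0(\lambda)=\pm\left(\begin{smallmatrix}1&\cusp\\0&1\end{smallmatrix}\right)$.

\begin{corollary}\label{C:hol}
At the holonomy representation of $K=J(2,2m)$,
\[
\TT(\rho_0)=-\tau_0\,\frac{4-u^2+4mu(u+2)}{u^3(u^2+4)}
=-\tau_0\,\frac{\cusp\,(\cusp-2)^3\,(\cusp+8m-4)}{64\,(\cusp^2-4\cusp+8)}.
\]
\end{corollary}

\begin{proof}
We have $z+2=u^2+4\neq0$, since at $z=-2$ Riley's equation would give the real value $u=2-1/m$. Eq.~\eqref{E:Riley} gives $u^3t_m^2=1$. The first equality is then Eq.~\eqref{E:short} with $h=4/(u^2+4)$.

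For the second, we compute $\cusp$ as in~\cite{DHY}. By Riley's equation,
\[
\rho_0(w)^m=t_m\bigl(\rho_0(w)-(1-u)\bigr)=ut_m\begin{pmatrix}0&-1\\u&u+2\end{pmatrix}.
\]
Exchanging the diagonal entries of $2\times2$ matrices reverses products and fixes $\rho_0(x)$ and $\rho_0(y)$. It therefore sends $\rho_0(w)^m$ to $\rho_0(\overleftarrow w)^m$, and
\[
\rho_0(\lambda)=\frac1u\begin{pmatrix}u+2&-1\\u&0\end{pmatrix}\begin{pmatrix}0&-1\\u&u+2\end{pmatrix}
=-\begin{pmatrix}1&2+4/u\\0&1\end{pmatrix}.
\]
It remains to substitute $u=4/(\cusp-2)$.
\end{proof}

\begin{remark}
In~\cite{DHY} this value is written as $-\tau_0/(u^2+4)$ times
\[
\bigl(4+m(u^2-4u+8)\bigr)t_m\ell_m+m(u^2-4)(t_m\ell_{m-1}-1)+(4-8u-5u^2)t_m^2 ,
\]
with the two signs of $m$ stated separately. By Eq.~\eqref{E:Riley} this sum equals $(4-u^2+4mu(u+2))/u^3$. So Corollary~\ref{C:hol} proves that formula as well.
\end{remark}

\end{document}
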